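\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ch}{Ch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sharp area bounds for Milnor's cartography problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a region on the sphere, we look for a planar map whose largest and smallest scales are as close together as possible. In 1969, Milnor solved this $L^\infty$ variational problem for spherical caps and asked whether caps are the worst case among convex regions of given area. We prove that they are, and that every other convex region has a strictly better map. The bound extends to discs with Gauss curvature between $0$ and $1$.
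\end{abstract}

\section{Introduction}

It has been known since Euler that no open subset of a sphere can be drawn in the plane true to scale. The attempt to make the worst error small leads to one of the oldest variational problems for a supremum. For conformal maps, Chebyshev \cite{Chebyshev} stated in 1856 that the best map has constant scale along the boundary, and this was later proved by Grave \cite{Grave}. The problem for arbitrary maps was formulated by Milnor \cite{Milnor}.

Without conformality, the problem is much less tractable. The scale depends on the direction as well as the point, the functional is neither differentiable nor convex, and there is no linear equation for the optimal map. In this paper, we determine exactly how large the unavoidable error can be for a convex region of given area.

The set-up is as follows. Let $S^2$ be the unit sphere with its geodesic distance $d$, and write $|U|$ for the area of a set $U$. By a \emph{convex region} we mean an intersection of one or more closed hemispheres that has non-empty interior. This includes the closure of any geodesically convex set with area strictly between $0$ and $4\pi$. A cap of radius $\alpha$ has area $2\pi(1 - \cos \alpha)$.

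\begin{definition}[Distortion]
Let $U \subseteq S^2$ and $f \colon U \to \R^2$. Let $\sigma_1$ and $\sigma_2$ be the infimum and the supremum of $|f(x) - f(y)|/d(x, y)$ over all pairs of distinct points of $U$. The \emph{distortion} of $f$ is $\log(\sigma_2/\sigma_1)$ if $0 < \sigma_1 \le \sigma_2 < \infty$, and is infinite otherwise. We write $\delta_0(U)$ for the infimum of the distortion over all $f$.
\end{definition}

Milnor proved that a cap of radius $\alpha$ has $\delta_0 = \log(\alpha/\sin \alpha)$, and that this value is attained by the azimuthal equidistant projection. He then posed two problems. Among convex regions of given area, does the cap require the largest distortion? Is it at least true that $\delta_0(U) < |U|/4\pi$ for every convex region? Both answers are affirmative.

\begin{theorem}[Sharp bound for convex regions] \label{thm:Milnor}
Let $U \subseteq S^2$ be a convex region with $|U| = 2\pi(1 - \cos \alpha)$, where $0 < \alpha \le \pi/2$. Then there exists $f \colon U \to \R^2$ such that
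\[
d(x, y) \le |f(x) - f(y)| \le \frac{\alpha}{\sin \alpha} \, d(x, y)
\]
for all $x, y \in U$. Hence
\[
\delta_0(U) \le \log \frac{\alpha}{\sin \alpha} < \frac{|U|}{4\pi}.
\]
The first of these inequalities is an equality if, and only if, $U$ is a cap.
\end{theorem}

The proof does not need constant curvature, and it also gives a bound that depends on the shape of the region. To state it, we need some notation. A \emph{Riemannian disc} $(D, g)$ is a manifold diffeomorphic to the closed unit disc in $\R^2$, with a metric that is smooth up to the boundary. Suppose that $|D| < 4\pi$. For $E \subseteq D$, define $r(E) \in [0, \pi)$ by $|E| = 2\pi(1 - \cos r(E))$. Call $E$ \emph{admissible} if it is a non-empty, finite, disjoint union of smooth closed discs in the interior of $D$. Set
\[
W(r) = \sqrt{r^2 - \sin^2 r} \qquad \text{and} \qquad k(D) = \sup_{E \text{ admissible}} \frac{2\pi W(r(E))}{\length(\partial E)}.
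\]

\begin{theorem}[Discs of variable curvature] \label{thm:discs}
Let $(D, g)$ be a Riemannian disc with Gauss curvature $0 \le K \le 1$ and area $2\pi(1 - \cos \alpha)$, where $0 < \alpha < \pi$. Then $\sqrt{1 + k(D)^2} \le \alpha/\sin \alpha$. For every $\lambda > \sqrt{1 + k(D)^2}$, there exists a smooth map $f \colon D \to \R^2$ such that
\begin{equation} \label{eqn:local}
|v| \le |df(v)| \le \lambda |v|
\end{equation}
for all tangent vectors $v$. If the geodesic curvature of $\partial D$ is non-negative, then $f$ can be chosen to be a diffeomorphism onto a convex set, with
\begin{equation} \label{eqn:global}
d_g(x, y) \le |f(x) - f(y)| \le \lambda d_g(x, y)
\end{equation}
for all $x, y \in D$.
\end{theorem}

After scaling, this applies to regions on an ellipsoid, for instance. No convexity is required for \eqref{eqn:local}, but Example \ref{ex:non-convex} shows that it cannot be dropped from Theorem \ref{thm:Milnor}.

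I know of no earlier solution to either of Milnor's two problems. The closest estimate comes from the conformal theory. For a convex region, the Chebyshev projection has distortion $\max v$, where $-\Delta v = 1$ in $U$ and $v = 0$ on $\partial U$ (see \cite{Milnor}). Symmetrisation \cite{Bandle} then gives
\[
\delta_0(U) \le -\log\left(1 - \frac{|U|}{4\pi}\right).
\]
This is optimal for conformal maps. But it always exceeds $|U|/4\pi$, and for small regions it is asymptotically $3/2$ times the bound in Theorem \ref{thm:Milnor}. There are also sharp bi-Lipschitz estimates in terms of the total curvature, due to Bonk and Lang \cite{Bonk-Lang}. They concern complete surfaces, and their extremal cases are cones rather than caps.

Our strategy is adapted from Moser's work on the $\infty$-elastica problem \cite{Moser}, which was extended to manifolds by Gallagher and Moser \cite{Gallagher-Moser}. There, a supremum is approximated by integrals, and the Euler-Lagrange equations produce a dual field that is parallel to the quantity being minimised. The geometric conclusions are drawn from this relation and from a bound on the growth of the Lagrange multipliers. We apply the same scheme to an auxiliary problem, in which the unknown is a vector field $X$ that prescribes the direction and the amount of anisotropic stretching. We make $\sup |X|$ small under a constraint on $\dv X$, and the multiplier is a function $u$ with $\nabla u$ parallel to $X$. An estimate for $u$ controls $\sup |X|$, while the alignment of $X$ with $\nabla u$ forces the stretched metric to have non-positive curvature. A flat metric is then found between the stretched metric and $\lambda^2 g$. As we need only one good map, we do not use the penalisation with which Moser singles out a given minimiser.

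Several other ingredients are classical. The connection between bounded vector fields of prescribed divergence and isoperimetric quotients is the continuous max-flow min-cut principle of Strang \cite{Strang}, and it appears as a limit of $L^p$-problems in work of Kawohl \cite{Kawohl}. Our estimate for $u$ follows the level set method of Talenti \cite{Talenti}, and the interior estimate for $X$ is a maximum principle of Bernstein type. The main new ingredient is the curvature identity in Proposition \ref{prop:curvature}. It holds for one particular nonlinear constraint on $\dv X$, and it loses nothing in the case of a cap.

\section{Reformulation and approximation} \label{sect:approximation}

We begin by replacing maps with metrics and metrics with vector fields. We then set up the system of equations that will produce a suitable vector field. Until the end of Section \ref{sect:preparation}, let $(D, g)$ be as in Theorem \ref{thm:discs}, with a fixed orientation, and write $k = k(D)$.

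For $r \in (-\pi, \pi)$, define
\[
Q(r) = r \sqrt{\frac{1}{\sin^2 r} - \frac{1}{r^2}}.
\]
This is an odd analytic function, increasing on $[0, \pi)$, with
\[
1 + Q(r)^2 = \frac{r^2}{\sin^2 r} \quad \text{and} \quad W(r) = Q(r) \sin r.
\]

Bol's inequality \cite{Bol} (see also \cite{Burago-Zalgaller}) states that a Riemannian disc with $K \le 1$, area $V$, and boundary length $L$ satisfies $L^2 \ge V(4\pi - V)$. The function $\sqrt{V(4\pi - V)}$ is concave on $[0, 4\pi]$ and vanishes at $0$, so it is subadditive. Therefore,
\begin{equation} \label{eqn:Bol}
\length(\partial E) \ge 2\pi \sin r(E)
\end{equation}
for every admissible set $E$. It follows that
\begin{equation} \label{eqn:k}
\frac{2\pi W(r(E))}{\length(\partial E)} \le Q(r(E)) \quad \text{and} \quad 0 < k \le Q(\alpha).
\end{equation}
This is the first claim of Theorem \ref{thm:discs}.

As $D$ is simply connected, any flat metric on $D$ is induced by an immersion into $\R^2$. Thus for \eqref{eqn:local} it suffices to find a flat metric $h$ with $g \le h \le \lambda^2 g$. As an intermediate step, we consider metrics of the form
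\[
h_X = (1 + |X|^2) g - X^\flat \otimes X^\flat,
\]
where $X$ is a smooth vector field and $X^\flat = g(X, \cdot)$. This metric preserves lengths in the direction of $X$ and multiplies them by $\sqrt{1 + |X|^2}$ in the perpendicular direction. Hence
\begin{equation} \label{eqn:h_X}
g \le h_X \le (1 + |X|^2) g.
\end{equation}

The model case is the field $X_0 = Q(r) \partial_r$ in polar coordinates $(r, \vartheta)$ on $S^2$. Here $h_{X_0} = dr^2 + r^2 d\vartheta^2$ is the flat metric induced by the azimuthal equidistant projection, and $\dv X_0 = W'(r)/\sin r$. We express this divergence in terms of $|X_0|$.

\begin{lemma} \label{lem:m}
The map $Q \colon (-\pi, \pi) \to \R$ is a diffeomorphism, and
\begin{equation} \label{eqn:m}
m(Q(r)) = \frac{W'(r)}{\sin r}
\end{equation}
defines an even analytic function $m \colon \R \to (1, \infty)$. The quotient $m'(q)/q$ extends to a positive analytic function on $\R$. Moreover,
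\begin{equation} \label{eqn:Q'}
Q' = \sqrt{1 + Q^2} \sqrt{m(Q)^2 - 1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu(r) = (1 - r \cot r)/W(r)$. We have $WW' = r - \sin r \cos r$ and
\[
(r - \sin r \cos r)^2 - W^2 \sin^2 r = (\sin r - r \cos r)^2.
\]
Hence $W'/\sin r = \sqrt{1 + \nu^2}$. Differentiating $1 + Q^2 = r^2/\sin^2 r$ gives $Q' = r\nu/\sin r$. Next we write $\nu = a/\sqrt{bc}$ with
\begin{align*}
a(r) & = \frac{1 - r \cot r}{r^2} = \sum_{j = 1}^\infty \frac{2}{j^2 \pi^2 - r^2}, \\
b(r) & = \frac{r - \sin r}{r^3} = \frac{1}{2} \int_0^1 (1 - t)^2 \cos(rt) \, dt, \\
c(r) & = \frac{r + \sin r}{r} = 1 + \int_0^1 \cos(rt) \, dt.
\end{align*}
These three functions are even, analytic, and positive in $(-\pi, \pi)$. The formulas show that $a'(r)/r > 0$, $b'(r)/r \le 0$, and $c'(r)/r \le 0$ in this interval, including at $r = 0$. So $\nu > 0$ and $\nu'(r)/r > 0$. Thus $Q' > 0$, and clearly $Q(r) \to \infty$ as $r \to \pi$. All the claims now follow from $m(Q) = \sqrt{1 + \nu^2}$.
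\end{proof}

We want a vector field on $D$ with $\dv X = m(|X|)$ and with $\sup |X|$ as small as possible. We approximate the supremum by the integrals $\int_D \cosh(p|X|) \, dA$ for large $p$. (These are smooth at $X = 0$ and non-degenerate there, which makes them more convenient than $L^p$-norms.) Set
\[
B(q) = \sinh(pq).
\]
If the divergence were a given function, then for a minimiser, $B(|X|)X/|X|$ would be orthogonal to all divergence-free fields. That is,
\begin{equation} \label{eqn:multiplier}
\nabla u = B(|X|) \frac{X}{|X|}
\end{equation}
for a multiplier $u$ vanishing on $\partial D$. We will use only the equation \eqref{eqn:multiplier}, not any minimising property. It is equivalent to $X = \A(\nabla u)$, where
\[
\A(\xi) = \frac{\arsinh |\xi|}{p|\xi|} \, \xi.
\]
The map $\A$ is smooth on every tangent space, and its derivative $\A'(\xi)$ is symmetric and positive definite. We have
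\begin{equation} \label{eqn:non-divergence}
\dv \A(\nabla u) = \A'(\nabla u) : \nabla^2 u.
\end{equation}

It is convenient to truncate $m$. Let $q_* = Q(\alpha) + 1$. Choose a smooth even function $\zeta$, non-increasing on $[0, \infty)$, with $\zeta = 1$ on $[0, q_*]$ and $\zeta = 0$ on $[q_* + 1, \infty)$. Define
\[
\hat{m}(q) = m(0) + \int_0^q \zeta(s) m'(s) \, ds.
\]
Then $\hat{m}$ is smooth, even, positive, bounded, and Lipschitz continuous. It is non-decreasing on $[0, \infty)$ and agrees with $m$ on $[0, q_*]$. For $\sigma \in (0, 1]$, we study the boundary value problem
\begin{equation} \label{eqn:PDE}
\dv \A(\nabla u) = \sigma \hat{m}(|\A(\nabla u)|) \quad \text{in } D, \qquad u = 0 \quad \text{on } \partial D.
\end{equation}

Because the right-hand side depends on the solution, we will need an inequality of Jensen type for $\hat{m}$. This function is not concave, but the weight $1/B$ makes up for that when $p$ is large.

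\begin{lemma} \label{lem:tangent}
There exists $p_0 > 0$ such that for all $p \ge p_0$ and all $q, \bar{q} > 0$,
\[
\frac{\hat{m}(q) - \hat{m}(\bar{q})}{B(q)} \le \frac{\hat{m}'(\bar{q})}{B(\bar{q})} (q - \bar{q}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:m}, the function $\log(m'(q)/q)$ is smooth and even. So its derivative is at most $Cq$ on $[0, q_* + 1]$ for some constant $C$. On the same interval,
\[
\frac{d}{dq} \log \frac{B(q)}{q} = p \coth(pq) - \frac{1}{q} = \sum_{j = 1}^\infty \frac{2q}{q^2 + j^2 \pi^2/p^2} \ge Cq
\]
if $p$ is large enough. Then $m'/B$ is non-increasing on $(0, q_* + 1]$, and $\hat{m}'/B = \zeta m'/B$ is non-increasing on $(0, \infty)$.

Let $\gamma = \hat{m}'(\bar{q})/B(\bar{q}) \ge 0$. If $\bar{q} < s < q$, then $\hat{m}'(s) \le \gamma B(s) \le \gamma B(q)$. If $q < s < \bar{q}$, then $\hat{m}'(s) \ge \gamma B(s) \ge \gamma B(q)$. In both cases, integration gives $\hat{m}(q) - \hat{m}(\bar{q}) \le \gamma B(q)(q - \bar{q})$.
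\end{proof}

\section{Preliminary properties of the metrics}

Here we show that the divergence constraint and the multiplier equation \eqref{eqn:multiplier} together determine the sign of the curvature of $h_X$.

Let $X$ be a smooth vector field and let $q = |X|$. In the set where $q > 0$, let $(e_1, e_2)$ be the positively oriented orthonormal frame with $e_1 = X/q$, and let $(\theta^1, \theta^2)$ be the dual frame. Write $dA = \theta^1 \wedge \theta^2$ and $q_i = e_i(q)$. The connection form $\omega = g(\nabla e_1, e_2) = \omega_1 \theta^1 + \omega_2 \theta^2$ is characterised by the first two of the structure equations
\begin{equation} \label{eqn:structure}
d\theta^1 = \omega_1 \, dA, \qquad d\theta^2 = \omega_2 \, dA, \qquad d\omega = -K \, dA.
\end{equation}
In this notation,
\begin{equation} \label{eqn:div}
\dv X = q_1 + q\omega_2 \quad \text{and} \quad d(q\theta^2) = (\dv X) \, dA.
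\end{equation}
If \eqref{eqn:multiplier} holds, then $du = B(q) \theta^1$. This form is closed, so
\begin{equation} \label{eqn:curl}
\omega_1 = \frac{B'(q)}{B(q)} q_2.
\end{equation}

\begin{proposition} \label{prop:curvature}
Suppose that $\dv X = m(q)$, and let $\Lambda = \sqrt{1 + q^2}$. Then, where $q > 0$, the Gauss curvature $K_X$ of $h_X$ satisfies
\begin{equation} \label{eqn:square}
-\Lambda^4 K_X = \left(q_1 - \Lambda \sqrt{m(q)^2 - 1}\right)^2 + \Lambda^2 (1 - K) + q q_2 \omega_1.
\end{equation}
If, in addition, \eqref{eqn:multiplier} holds for a smooth function $u$, then $K_X \le 0$ throughout $D$.
\end{proposition}

\begin{proof}
We write $m$ and $m'$ for $m(q)$ and $m'(q)$. The forms $\theta^1$ and $\Lambda \theta^2$ are an orthonormal coframe for $h_X$, with area form $\Lambda \, dA$. By \eqref{eqn:structure}, the corresponding connection form is
\[
\tilde{\omega} = \frac{\omega_1}{\Lambda} \theta^1 + (e_1(\Lambda) + \Lambda \omega_2) \theta^2.
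\]
As $e_1(\Lambda) = qq_1/\Lambda$ and $\Lambda - 1/\Lambda = q^2/\Lambda$, it follows from \eqref{eqn:div} that
\[
\tilde{\omega} = \frac{\omega + q(q_1 + q\omega_2) \theta^2}{\Lambda} = \frac{\omega + m q \theta^2}{\Lambda}.
\]
We compute
\begin{align*}
d(\omega + mq\theta^2) & = (m^2 - K + m' q q_1) \, dA, \\
q \, dq \wedge (\omega + mq\theta^2) & = \left(q_1(q\omega_2 + mq^2) - q q_2 \omega_1\right) dA \\
& = \left(q_1(m\Lambda^2 - q_1) - q q_2 \omega_1\right) dA.
\end{align*}
Since $d(1/\Lambda) = -\Lambda^{-3} q \, dq$ and $d\tilde{\omega} = -K_X \Lambda \, dA$, we obtain
\begin{equation} \label{eqn:quadratic}
-\Lambda^4 K_X = q_1^2 - \Lambda^2 (m - qm') q_1 + \Lambda^2 (m^2 - K) + q q_2 \omega_1.
\end{equation}

This computation is local, so it also applies to the model field $X_0$ on $S^2$. In that case $K = 1$, $K_X = 0$, and $q_2 = 0$. Moreover, $q_1 = \Lambda \sqrt{m^2 - 1} > 0$ by \eqref{eqn:Q'}. Inserting these values into \eqref{eqn:quadratic}, we find that
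\[
\Lambda (m - qm') = 2\sqrt{m^2 - 1}.
\]
As $|X_0|$ takes every positive value, this is an identity for the function $m$ on $(0, \infty)$. Substituting it into \eqref{eqn:quadratic} for a general field $X$ gives \eqref{eqn:square}.

If \eqref{eqn:multiplier} holds, then $q q_2 \omega_1 \ge 0$ by \eqref{eqn:curl}. As $K \le 1$, we conclude that $K_X \le 0$ where $X \neq 0$. This set is dense, because $\dv X > 0$, and $K_X$ is continuous on $D$.
\end{proof}

\section{Analysis of the differential equations}

The aim of this section is the following existence result.

\begin{proposition} \label{prop:existence}
Let $0 < \epsilon \le 1/2$. If $p$ is sufficiently large, then there exists $u \in C^\infty(D)$ such that $X = \A(\nabla u)$ satisfies $\dv X = m(|X|)$ and $|X| \le k + 2\epsilon$ in $D$.
\end{proposition}

The proof rests on three a priori estimates. In each of them, $u$ is a smooth solution of \eqref{eqn:PDE} for some $\sigma \in (0, 1]$, and we write $X = \A(\nabla u)$ and $q = |X|$. The first estimate bounds the multiplier, and it is here that the area of $D$ enters.

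\begin{lemma} \label{lem:multiplier}
If $p \ge p_0$, then $-\alpha B(k) \le u \le 0$ in $D$.
\end{lemma}

\begin{proof}
By \eqref{eqn:non-divergence} and \eqref{eqn:PDE}, we have $\A'(\nabla u) : \nabla^2 u > 0$. Hence $u$ has no local maximum in the interior, and $u \le 0$. Since $\nabla^2 u = 0$ almost everywhere in $\{\nabla u = 0\}$, it also follows that this is a null set.

Let $t_0 = \min u < 0$. For $t \in (t_0, 0)$, let $E_t = \{u \le t\}$. By Sard's theorem, almost every such $t$ is a regular value. In this case $E_t$ is admissible. Indeed, if one of its components had a hole, then $u$ would have a local maximum in the hole. Define
\[
V(t) = |E_t|, \qquad F(t) = \int_{E_t} \dv X \, dA, \qquad r(t) = r(E_t).
\]
For a regular value $t$, let $L(t) = \length(\partial E_t)$, and let $\bar{q}(t) > 0$ be the mean value of $q$ on $\partial E_t$. As $X/q$ is the outer unit normal of $E_t$, the divergence theorem gives $F = L\bar{q}$.

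The critical set of $u$ is null and $|\nabla u| = B(q)$. So by the coarea formula, $V$ and $F$ are absolutely continuous, tend to $0$ as $t \searrow t_0$, and satisfy
\[
V'(t) = \int_{\partial E_t} \frac{ds}{B(q)}, \qquad F'(t) = \sigma \int_{\partial E_t} \frac{\hat{m}(q)}{B(q)} \, ds
\]
almost everywhere. Integrating the inequality of Lemma \ref{lem:tangent} over $\partial E_t$, we see that
\begin{equation} \label{eqn:flux}
F' \le \hat{m}(\bar{q}) V'.
\end{equation}

The function $r$ is non-decreasing and locally absolutely continuous in $(t_0, 0)$, with values in $(0, \alpha]$ and with $V' = 2\pi r' \sin r$. Set $y = F - 2\pi W(r)$ and $y_+ = \max\{y, 0\}$. By \eqref{eqn:Bol},
\[
\bar{q} - Q(r) \le \frac{F}{2\pi \sin r} - Q(r) = \frac{y}{2\pi \sin r}.
\]
By \eqref{eqn:m}, the derivative of $2\pi W(r(t))$ is $m(Q(r)) V' = \hat{m}(Q(r)) V'$. Let $C$ be the Lipschitz constant of $\hat{m}$. Then \eqref{eqn:flux} and the monotonicity of $\hat{m}$ imply that
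\[
y' \le \left(\hat{m}(\bar{q}) - \hat{m}(Q(r))\right) V' \le C y_+ r'
\]
almost everywhere. So $e^{-Cr} y_+$ is non-increasing. It tends to $0$ as $t \searrow t_0$, and therefore $y \le 0$. By the definition of $k$,
\[
\bar{q} = \frac{F}{L} \le \frac{2\pi W(r)}{L} \le k
\]
at every regular value.

Finally, the function $1/B$ is convex and decreasing on $(0, \infty)$. Jensen's inequality and \eqref{eqn:Bol} give
\[
2\pi r' \sin r = V' \ge \frac{L}{B(\bar{q})} \ge \frac{2\pi \sin r}{B(k)}.
\]
Hence $r' \ge 1/B(k)$ almost everywhere in $(t_0, 0)$, and $|t_0| \le \alpha B(k)$.
\end{proof}

When $p$ is large, $B(k + \epsilon)$ is exponentially larger than $B(k)$. This allows us to convert the bound for $u$ into an almost sharp bound for $X$.

\begin{lemma} \label{lem:boundary}
For $0 < \epsilon \le 1/2$, there exists $p_1 \ge p_0$, independent of $u$ and $\sigma$, such that $q \le k + 2\epsilon$ on $\partial D$ whenever $p \ge p_1$.
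\end{lemma}

\begin{proof}
Let $\rho$ be the distance from $\partial D$. Choose $\rho_0, C > 0$ such that $\{\rho \le \rho_0\}$ is a collar of $\partial D$, in which $\rho$ is smooth and $|\Delta \rho| \le C$. Fix
\[
N > \sup \hat{m} + C(k + 1) \quad \text{with} \quad \epsilon/N \le \rho_0.
\]
In $\Omega = \{\rho \le \epsilon/N\}$, define
\[
v = -\int_0^\rho B(k + 2\epsilon - Ns) \, ds.
\]
Then $\A(\nabla v) = -(k + 2\epsilon - N\rho) \nabla \rho$, so
\[
\dv \A(\nabla v) \ge N - C(k + 1) > \sup \hat{m} \ge \dv \A(\nabla u).
\]
At an interior maximum of $v - u$, we would have $\nabla v = \nabla u$ and $\nabla^2 v \le \nabla^2 u$, which contradicts this inequality by \eqref{eqn:non-divergence}. So $v - u$ attains its maximum on $\partial \Omega$.

On $\partial D$ we have $v = u = 0$. On $\{\rho = \epsilon/N\}$,
\[
v \le -\frac{\epsilon}{N} B(k + \epsilon) \le -\frac{\epsilon}{N} e^{p\epsilon} B(k).
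\]
Choose $p_1 \ge p_0$ with $\epsilon e^{p_1 \epsilon} \ge \alpha N$. For $p \ge p_1$, Lemma \ref{lem:multiplier} now shows that $v \le u$ on $\partial \Omega$. Hence $v \le u \le 0$ in $\Omega$. It follows that $B(q) = |\nabla u| \le |\nabla v| = B(k + 2\epsilon)$ on $\partial D$.
\end{proof}

\begin{lemma} \label{lem:interior}
The maximum of $q$ is attained on $\partial D$.
\end{lemma}

\begin{proof}
The maximum is positive, as $\dv X > 0$. Suppose that it is attained at an interior point. Near this point, \eqref{eqn:div} and \eqref{eqn:curl} read
\[
\omega_2 = \frac{\sigma \hat{m}(q) - q_1}{q} \quad \text{and} \quad \omega_1 = \frac{B'(q)}{B(q)} q_2.
\]
At the point itself, $q_1 = q_2 = 0$, while $e_1(q_1) \le 0$ and $e_2(q_2) \le 0$. Therefore $\omega_2 > 0$, $e_1(\omega_2) \ge 0$, and $e_2(\omega_1) \le 0$. The structure equations \eqref{eqn:structure} then give
\[
-K = e_1(\omega_2) - e_2(\omega_1) + \omega_1^2 + \omega_2^2 > 0,
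\]
contrary to the assumption that $K \ge 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Fix $p \ge p_1$. Note that $\hat{m}(|\A(\xi)|)$ is smooth in $\xi$. So by Schauder theory, any solution of \eqref{eqn:PDE} in $C^{2, \beta}(D)$, with $0 < \beta < 1$, is smooth. By Lemmas \ref{lem:multiplier}--\ref{lem:interior}, it satisfies
\[
|u| \le \alpha B(k) \quad \text{and} \quad |\nabla u| \le B(k + 2\epsilon)
\]
in $D$. For gradients in this range, the equation is uniformly elliptic with smooth coefficients. The global H\"older estimate for the gradient \cite[Theorem 13.7]{Gilbarg-Trudinger} thus provides an exponent $\beta \in (0, 1)$ and a bound for $\|u\|_{C^{1, \beta}(D)}$, both independent of $u$ and $\sigma$.

For $v \in C^{1, \beta}(D)$, let $Tv \in C^{2, \beta}(D)$ be the solution $w$ of the linear problem
\[
\A'(\nabla v) : \nabla^2 w = \hat{m}(|\A(\nabla v)|) \quad \text{in } D, \qquad w = 0 \quad \text{on } \partial D.
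\]
By the Schauder estimates, $T$ is a continuous and compact map from $C^{1, \beta}(D)$ to itself. For $\sigma \in (0, 1]$, the equation $u = \sigma Tu$ is equivalent to \eqref{eqn:PDE}, so its solutions form a bounded set. The Leray-Schauder theorem \cite[Theorem 11.3]{Gilbarg-Trudinger} gives a fixed point of $T$. This is a smooth solution of \eqref{eqn:PDE} with $\sigma = 1$. It satisfies $|X| \le k + 2\epsilon \le q_*$ by \eqref{eqn:k}, and hence $\hat{m}(|X|) = m(|X|)$.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:discs}} \label{sect:preparation}

So far we can construct metrics of non-positive curvature, but we need a flat one. We obtain it with the following form of the method of sub- and supersolutions, due to Amann and Crandall \cite{Amann-Crandall}.

Let $\Omega \subseteq \R^2$ be a smooth bounded domain. Let $(a^{ij})$ be smooth and positive definite on $\overline{\Omega}$, and let $G(x, z, \xi)$ be a smooth function on $\overline{\Omega} \times \R \times \R^2$ with $|G| \le C(1 + |\xi|^2)$. Set
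\[
\mathcal{N}(\varphi) = a^{ij} \partial_{ij} \varphi + G(x, \varphi, \partial \varphi).
\]
Suppose that $\varphi_- \le \varphi_+$ are smooth functions with $\mathcal{N}(\varphi_-) \ge 0 \ge \mathcal{N}(\varphi_+)$ in $\Omega$ and $\varphi_- \le 0 \le \varphi_+$ on $\partial \Omega$. Then for $s > 2$, there exists a solution $\varphi \in W^{2, s}(\Omega)$ of $\mathcal{N}(\varphi) = 0$ that vanishes on $\partial \Omega$ and satisfies $\varphi_- \le \varphi \le \varphi_+$. By Schauder theory, it is smooth on $\overline{\Omega}$.

\begin{lemma} \label{lem:flat}
Let $h_0$ and $h_1$ be smooth metrics on $D$ such that $h_1 - h_0$ is positive definite. Suppose that $h_0$ has non-positive curvature and $h_1$ has non-negative curvature. Then there exists a smooth flat metric $h$ with $h_0 \le h \le h_1$, such that the geodesic curvatures of $\partial D$ satisfy $\kappa_h \ge \kappa_{h_1}$.
\end{lemma}

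\begin{proof}
Identify $D$ with the closed unit disc. The Gauss curvature $K_h$ of a metric $h = (h_{ij})$ satisfies
\[
-2 \det(h) K_h = \partial_{22} h_{11} - 2\partial_{12} h_{12} + \partial_{11} h_{22} + P(h, \partial h),
\]
where $P$ is a quadratic form in $\partial h$ whose coefficients are smooth functions of $h$. Let $b = h_1 - h_0$ and consider $h = h_1 + \varphi b$ for a function $\varphi \colon D \to [-1, 0]$. Then
\[
-2 \det(h) K_h = b_{11} \partial_{22} \varphi - 2b_{12} \partial_{12} \varphi + b_{22} \partial_{11} \varphi + G(x, \varphi, \partial \varphi).
\]
The principal part is elliptic and its coefficients do not depend on $\varphi$. The function $G(x, z, \xi)$ is smooth for $z$ in a neighbourhood of $[-1, 0]$, and it is a polynomial of degree at most $2$ in $\xi$. We cut it off in $z$ without changing it for $z \in [-1, 0]$.

The assumptions on the curvature say precisely that $\varphi_- = -1$ is a subsolution and $\varphi_+ = 0$ is a supersolution. So there is a smooth function $\varphi \colon D \to [-1, 0]$, vanishing on $\partial D$, such that $h$ is flat. Clearly $h_0 \le h \le h_1$.

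On $\partial D$, the metrics $h$ and $h_1$ agree. They therefore have the same unit tangent vector $\tau$ and the same inner unit normal $n$. As $\varphi = 0$ on $\partial D$, the formula for the Christoffel symbols gives
\[
\kappa_h - \kappa_{h_1} = h_1\bigl(\nabla^h_\tau \tau - \nabla^{h_1}_\tau \tau, n\bigr) = -\frac{1}{2} (\partial_n \varphi) \, b(\tau, \tau).
\]
This is non-negative, because $\varphi \le 0$ in $D$.
\end{proof}

\section{Proofs of Theorems \ref{thm:Milnor} and \ref{thm:discs}}

\begin{proof}[Proof of Theorem \ref{thm:discs}]
The inequality $\sqrt{1 + k^2} \le \alpha/\sin \alpha$ follows from \eqref{eqn:k}. Given $\lambda > \sqrt{1 + k^2}$, choose $\epsilon \in (0, 1/2]$ with $1 + (k + 2\epsilon)^2 < \lambda^2$. Let $X$ be the vector field from Proposition \ref{prop:existence}. By Proposition \ref{prop:curvature}, the metric $h_0 = h_X$ has non-positive curvature. The metric $h_1 = \lambda^2 g$ has non-negative curvature, and $h_1 - h_0$ is positive definite by \eqref{eqn:h_X}. Lemma \ref{lem:flat} gives a flat metric $h$ with
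\[
g \le h_X \le h \le \lambda^2 g.
\]
As $D$ is simply connected, there is an orientation-preserving isometric immersion $f \colon (D, h) \to \R^2$. It satisfies \eqref{eqn:local}.

Now suppose that $\partial D$ has non-negative geodesic curvature with respect to $g$. By Lemma \ref{lem:flat}, the same is true with respect to $h$. So $f|_{\partial D}$ is a closed plane curve of non-negative curvature, and its total curvature is $2\pi$ by the Gauss-Bonnet theorem. Such a curve is simple and bounds a convex open set $\Omega$.

For a point not on this curve, the number of preimages under $f$ equals the winding number, which is $1$ in $\Omega$ and $0$ outside $\overline{\Omega}$. No interior point of $D$ is mapped to $\partial \Omega$, since $f$ is open in the interior. Hence $f$ is a diffeomorphism onto $\overline{\Omega}$. By convexity, $|f(x) - f(y)| = d_h(x, y)$, and \eqref{eqn:global} follows.
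\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Milnor}]
Define $k(U)$ by the same formula as $k(D)$, with admissible sets in the interior of $U$. The inequalities \eqref{eqn:k} still hold, so $k(U) \le Q(\alpha)$.

The interior of $U$ lies in an open hemisphere, and the gnomonic projection maps it to an open convex subset of the plane. We can therefore exhaust it by smooth, geodesically convex closed discs $D_1 \subseteq D_2 \subseteq \dotsb$. The intrinsic distance of $D_j$ is $d$, and $k(D_j) \le k(U)$. By Theorem \ref{thm:discs}, there exist $f_j \colon D_j \to \R^2$ with
\[
d(x, y) \le |f_j(x) - f_j(y)| \le \left(\sqrt{1 + k(U)^2} + \frac{1}{j}\right) d(x, y).
\]
After translations, a subsequence converges locally uniformly in the interior of $U$. The limit extends continuously to a map $f \colon U \to \R^2$ with
\[
d(x, y) \le |f(x) - f(y)| \le \sqrt{1 + k(U)^2} \, d(x, y).
\]
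This proves the first statement and shows that
\begin{equation} \label{eqn:refined}
\delta_0(U) \le \frac{1}{2} \log\left(1 + k(U)^2\right) \le \log \frac{\alpha}{\sin \alpha}.
\end{equation}

Suppose that $\delta_0(U) = \log(\alpha/\sin \alpha)$. Then $k(U) = Q(\alpha)$, so there are admissible sets $E_j \subseteq U$ with
\[
\frac{2\pi W(r(E_j))}{\length(\partial E_j)} \to Q(\alpha).
\]
As $Q$ is strictly increasing, \eqref{eqn:k} implies that $r(E_j) \to \alpha$. Hence $|U \setminus E_j| \to 0$ and $\length(\partial E_j) \to 2\pi \sin \alpha$. By the lower semicontinuity of the perimeter, $\length(\partial U) \le 2\pi \sin \alpha$. So $U$ gives equality in the isoperimetric inequality on $S^2$, which means that it is a cap \cite{Burago-Zalgaller}. The converse is Milnor's theorem \cite{Milnor}.

It remains to compare the bound with $|U|/4\pi$. The functions $\log(\alpha/\sin \alpha)$ and $1 - \cos \alpha$ both vanish at $0$. The quotient of their derivatives is $a(\alpha) \alpha/\sin \alpha$, with $a$ as in the proof of Lemma \ref{lem:m}, and this is increasing. Thus the quotient of the functions is increasing as well. For $\alpha \le \pi/2$, we conclude that
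\[
\log \frac{\alpha}{\sin \alpha} \le (1 - \cos \alpha) \log \frac{\pi}{2} < \frac{1 - \cos \alpha}{2} = \frac{|U|}{4\pi}. \qedhere
\]
\end{proof}

\section{Examples}

We close with two examples. The first shows what the refined bound \eqref{eqn:refined} gives for a region other than a cap.

\begin{example}[Small square]
For a convex region $U$, let $\Ch(U)$ be the Cheeger constant, i.e., the infimum of perimeter divided by area over subsets of $U$. By \eqref{eqn:m} and the monotonicity of $m$,
\[
2\pi W(r(E)) = \int_0^{r(E)} m(Q(s)) \, 2\pi \sin s \, ds \le m(Q(\alpha)) |E|
\]
for $E \subseteq U$. So $k(U) \le m(Q(\alpha))/\Ch(U)$. Since $m(0)^2 = 4/3$, inequality \eqref{eqn:refined} yields
\[
\delta_0(U) \le \frac{m(Q(\alpha))^2}{2\Ch(U)^2} = \frac{2 + O(\alpha^2)}{3\Ch(U)^2}.
\]

Let $U_s$ be the region whose gnomonic projection is a square of side $s$, centred at the point of tangency. The unit square in the plane has Cheeger constant $2 + \sqrt{\pi}$ \cite{Kawohl-Lachand-Robert}, so $s\Ch(U_s) \to 2 + \sqrt{\pi}$ as $s \to 0$. On the other hand, $U_s$ contains a cap of radius $\arctan(s/2)$, to which Milnor's theorem applies. Therefore,
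\[
0.0416 < \frac{1}{24} \le \liminf_{s \to 0} \frac{\delta_0(U_s)}{s^2} \le \limsup_{s \to 0} \frac{\delta_0(U_s)}{s^2} \le \frac{2}{3(2 + \sqrt{\pi})^2} < 0.0469.
\]
For comparison, the area alone gives the upper bound $1/(6\pi) \approx 0.0531$. The azimuthal equidistant projection about the centre gives $1/12 \approx 0.0833$.
\end{example}

The second example shows that convexity is needed when distances are measured in $S^2$.

\begin{example}[Non-convex region] \label{ex:non-convex}
Let $x_1, \dotsc, x_4$ be consecutive, equally spaced points on a great circle. Let $U$ be a thin neighbourhood, with smooth boundary, of an arc of length $3\pi/2$ containing them. Then $U$ is a disc of arbitrarily small area. By Theorem \ref{thm:discs}, it has maps satisfying \eqref{eqn:local} with $\lambda$ arbitrarily close to $1$.

For any quadrilateral in the plane, however, the sum of the squares of the diagonals is at most the sum of the squares of the sides. Applied to $f(x_1), \dotsc, f(x_4)$, this gives $2\pi^2 \sigma_1^2 \le \pi^2 \sigma_2^2$ for every $f \colon U \to \R^2$. Hence $\delta_0(U) \ge \log \sqrt{2}$, however small the area is.
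\end{example}

\end{document}
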